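\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Mahowald invariants of the image of $J$ at primes greater than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Mahowald invariant of every nonzero element in the $p$-primary image of $J$ for $p\geq 5$: up to a unit, the invariant of $\alpha_{s/j}$ contains an element detected by $\beta_{s/j}$. We also determine which elements of the image of $J$ are geometric fixed points of $C_p$-equivariant stable maps out of a given representation sphere.
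\end{abstract}

\maketitle

\section{Introduction}

There are few general procedures for producing nonzero elements in the stable homotopy groups of spheres. One of them is the Mahowald invariant, or root invariant. It uses the Segal conjecture for the group of order $p$ \cite{Lin80,AGM85} to assign to each nonzero element $\alpha$ of the $p$-complete stable stems a coset $R(\alpha)$ of nonzero elements, usually in a much higher stem. Mahowald and Ravenel \cite{MR93} proposed that this procedure carries $v_n$-periodic families to $v_{n+1}$-periodic families. We refer to \cite{MR93,Beh06} for the history of the problem and to \cite{BG95} for its equivariant interpretation.

Fix a prime $p\geq5$, put $q=2p-2$, and complete everything at $p$. The $v_1$-periodic part of the stable stems is the image of the $J$-homomorphism. It is concentrated in the stems $sq-1$, where it is cyclic of order $p^{\ord_p(s)+1}$. Its elements of order $p^j$ are detected in the Adams--Novikov spectral sequence by unit multiples of the class $\alpha_{s/j}$ represented by $v_1^s/p^j$. The corresponding class one chromatic level higher is the class $\beta_{s/j}$ of Miller, Ravenel, and Wilson \cite{MRW77}, represented by $v_2^s/(pv_1^j)$.

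Work of Mahowald--Ravenel \cite{MR93} and Sadofsky \cite{Sad92} shows that $\beta_s\in R(\alpha_s)$ for all $s$, which accounts for the elements of order $p$, and that $\beta_{p/2}\in R(\alpha_{p/2})$. To our knowledge, the invariants of the remaining elements of order greater than $p$ have not been computed. We compute all of them.

\begin{thmx}\label{MT}
Let $p\geq5$, and let $\alpha\in\pi_{sq-1}S$ be an element of order $p^j>1$ in the image of $J$. Then $R(\alpha)$ lies in stem
\[
\bigl((p+1)s-j\bigr)q-2
\]
and contains an element detected in the Adams--Novikov spectral sequence by a unit multiple of $\beta_{s/j}$.
\end{thmx}

\begin{remark}
The theorem concerns the image of the $J$-homomorphism itself. Adding an element with trivial $e$-invariant to $\alpha$ does not change its Adams--Novikov name, but could change its Mahowald invariant. Part of the proof is devoted to excluding such an error term.
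\end{remark}

\begin{remark}
We make no claim at the primes $2$ and $3$, where the multiplicative structures used below are unavailable. Computations at those primes are due to Behrens \cite{Beh06,Beh07}.
\end{remark}

Theorem \ref{MT} has an equivariant consequence. Let $\lambda$ be the standard representation of the circle on $\mathbb C$, and also its restriction to $C_p$.

\begin{corollary}\label{cor}
Let $\alpha$ be as in Theorem \ref{MT}, and let $r\geq0$. Then $\alpha$ is in the image of the geometric fixed point homomorphism
\[
\pi^{C_p}_{sq-1+r\lambda}S\longrightarrow\pi_{sq-1}S
\]
if and only if $r<(p-1)(ps-j)$.
\end{corollary}

\subsection{Comparison with earlier work}

As in \cite{MR93,Sad92}, we pass from a low-dimensional calculation to an infinite family using periodicity. The difficulty for elements of higher order is that the period $p^{j-1}q$ grows with $j$, so no single low-dimensional calculation starts all of the families.

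We therefore use induction on $j$. Let $a\colon S^0\to S^\lambda$ be the Euler class and let $y=a^{p-1}$. We construct Borel equivariant cofiber sequences
\begin{align}
&S^{\lambda-\lambda^p}\xrightarrow{\ \theta\ }S^0\longrightarrow M,\label{eq:M}\\
&S^{j(p-1)\lambda}\wedge M\xrightarrow{\ w^j\ }M\longrightarrow M/w^j,\label{eq:Mw}
\end{align}
where $\lambda^p$ is the $p$-th tensor power of $\lambda$, the map $\theta$ comes from $z\mapsto z^p$, and $yw=p$. The underlying spectrum of $M/w^j$ is $S/(p,v_1^j)$, while after inverting $y$ the element $w$ is a unit multiple of $p$. In $M/w$ the class $v_1$ is divisible by $y^p$, and the quotient has underlying class $-v_2$. We lift this relation to $M/w^j$ by taking $p$-th powers.

Lifting $p$-th powers by means of a derivation is the method used by Oka \cite{Oka79,Oka83} to construct divided $\beta$-elements. We prove a version of it that holds in any suitable stable symmetric monoidal $\infty$-category. We apply this in a category that records an equivariant class, a nonequivariant class together with its Adams filtration, and a homotopy relating the two. The Adams filtration is carried by Pstr\k{a}gowski's synthetic spectra \cite{Pst23}, and a vanishing line of Gonz\'alez \cite{Gon00} then places the nonequivariant class in the image of $J$.

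\section{Methods}

Equivariant spectra in this section are Borel equivariant. Let $W_1$ be the cofiber of $C_{p+}\to S^0$, regarded as the $1$-skeleton of $S^\lambda$, and put
\[
W_{2r}=S^{r\lambda},\qquad W_{2r+1}=S^{r\lambda}\wedge W_1\qquad(r\in\Z).
\]
These form a filtration with $W_m/W_{m-1}\simeq C_{p+}\wedge S^m$, and $S^{tC_p}=\operatorname{colim}W_m^{hC_p}$. The Segal conjecture says that the unit $S\to S^{tC_p}$ is an equivalence. Define $Z_m$ and $u_m$ by the cofiber sequence
\begin{equation}\label{eq:Z}
W_{m-1}^{hC_p}\longrightarrow S^{tC_p}\xrightarrow{\ u_m\ }Z_m.
\end{equation}
Thus $Z_m=\Sigma(W_{m-1})_{hC_p}$ is a suspended stunted lens spectrum with one cell in each dimension $\geq m$.

If $\alpha\in\pi_tS$ is nonzero, there is a largest $m$ such that $u_m\alpha\neq0$. The \emph{Mahowald invariant} $R(\alpha)\subset\pi_{t-m}S$ is the set of lifts of $u_m\alpha$ to the bottom cell $S^m\to Z_m$. This agrees with the definition using $B\Sigma_p$, since $u_m$ factors through the corresponding summand of $Z_m$.

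We will compute Mahowald invariants using the following criterion. Write $\iota\colon S^0\to M$ for the second map in \eqref{eq:M}.

\begin{thm}\label{thm:criterion}
Let $\alpha\in\pi_tS$ and $N\geq1$. Let $\xi\colon S^{t+N\lambda}\to M$ be an $S^1$-equivariant map such that $a^N\xi-\iota\alpha$ is annihilated by a power of $a$. Let $\gamma\in\pi_{t+2N-1}S$ be the projection of the underlying map of $\xi$ to the top cell of $S/p$.
\begin{enumerate}
\item The class $u_{1-2N}\alpha$ is $\pm\gamma$ on the bottom cell of $Z_{1-2N}$.
\item If $u_{1-2N}\alpha\neq0$, then $R(\alpha)$ contains $\gamma$ or $-\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Restrict to $C_p$. The map $\theta\colon S^\lambda\to S^2$ is then the collapse onto $S^\lambda/W_1=C_{p+}\wedge S^2$ followed by the fold map. We obtain a map $M\to W_1$ under $S^0$. The induced map on quotients $S^{\lambda-1}\to C_{p+}\wedge S^1$ has degree $\pm1$ on each underlying summand.

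Put $m=1-2N$. Composing $\xi$ with $M\to W_1$ gives a class in $\pi_tW_m^{hC_p}$. Its image in $\pi_tS^{tC_p}$ is $\alpha$, and its image in $\pi_t(W_m/W_{m-1})^{hC_p}=\pi_tS^m$ is $\pm\gamma$. By \eqref{eq:Z}, the map $(W_m/W_{m-1})^{hC_p}\to Z_m$ is the inclusion of the bottom cell. This proves (1). In particular $u_{m+1}\alpha=0$, and (2) follows.
\end{proof}

\begin{notation}\label{not:A}
We use the Araki generators of $BP_*$. Let $x$ be the Euler class of $\lambda$ in $BP$-theory, let $\langle p\rangle=[p](x)/x$, and define the graded ring
\[
A=BP_*[[x]]/\langle p\rangle .
\]
We put $y=x^{p-1}$ and $w=(p-\langle p\rangle)/y$; these will be the Hurewicz images of the maps with the same names. Then
\begin{equation}\label{eq:relations}
p=yw\ \text{ in }A,\qquad A/x=BP_*/p,\qquad w\equiv-v_1\pmod x .
\end{equation}
The sequence $(x,w)$ is regular in $A$. Since $A$ is $x$-adically separated, so is $(w^j,x)$ for every $j\geq1$.

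There is a continuous ring homomorphism
\begin{equation}\label{eq:phi}
\varphi\colon A\to\F_p[v_2][[x]],\qquad v_1\mapsto-v_2y^p,\qquad v_i\mapsto0\quad(i\geq3),
\end{equation}
fixing $x$ and $v_2$. Indeed, this substitution sends $[p](x)$ to the formal sum of $-v_2x^{p^2}$ and $v_2x^{p^2}$, which is zero because the formal group law is $p$-typical and $p$ is odd. By \eqref{eq:relations}, $\varphi(w)=0$.

We write $\doteq$ for equality up to a $p$-adic unit.
\end{notation}

\subsection{Quotients and $p$-th powers}

Let $\cC$ be a $p$-local stable presentably symmetric monoidal $\infty$-category. Write $\Sym^nX=(X^{\otimes n})_{h\Sigma_n}$. For $n<p$ this is the summand of $X^{\otimes n}$ split off by the symmetrizing idempotent.

Call an object $I$ \emph{even} if the symmetry of $I\otimes I$ is homotopic to the identity, or equivalently if the antisymmetric summand of $I\otimes I$ is zero. Tensor products of even objects are even, and if $I$ is even then $\Sym^nI\simeq I^{\otimes n}$ for $n<p$. We do not assume that even objects are invertible.

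\begin{lemma}\label{lem:ring}
Let $D$ be even, and let $\iota\colon\one\to\mathbf M$ be the cofiber of a map $D\to\one$.
\begin{enumerate}
\item The object $\mathbf M$ is a homotopy commutative and associative ring with unit $\iota$.
\item Let $I$ be even and let $f\colon I\to\mathbf M$ be a map. There is a cofiber sequence
\[
I\otimes\mathbf M\xrightarrow{\ f\cdot\ }\mathbf M\xrightarrow{\ i\ }K\xrightarrow{\ \partial\ }\Sigma I\otimes\mathbf M
\]
in which $K$ is a homotopy commutative and associative ring with unit $i\iota$, and $d=(1\otimes i)\partial\colon K\to\Sigma I\otimes K$ is a derivation.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $I\to X\to Y$ is a cofiber sequence with $I$ even. Then $\Sym Y\simeq\Sym X\otimes_{\Sym I}\one$ as weight-graded commutative algebras. In weights less than $p$, the $\Sym I$-module $\one$ agrees with the cofiber of $I\otimes\Sym I\to\Sym I$. Base change gives cofiber sequences
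\begin{equation}\label{eq:sym}
I\otimes\Sym^{n-1}X\longrightarrow\Sym^nX\longrightarrow\Sym^nY\qquad(1\leq n<p),
\end{equation}
compatible with the action of $\Sym X$.

Apply this to $D\to\one\to\mathbf M$. Since $p\geq5$, multiplication by $\iota$ gives equivalences
\[
\mathbf M\simeq\Sym^2\mathbf M\simeq\Sym^3\mathbf M\simeq\Sym^4\mathbf M.
\]
The multiplication of $\Sym\mathbf M$ now gives (1).

Let $C$ be the cofiber of $f\colon I\to\mathbf M$, and put $K=\Sym^2C$. By \eqref{eq:sym}, multiplication by $\iota$ gives equivalences $K\simeq\Sym^3C\simeq\Sym^4C$. The product $\Sym^2C\otimes\Sym^2C\to\Sym^4C$ therefore defines a commutative and unital multiplication on $K$.

To prove associativity, consider the action $C\otimes K\to\Sym^3C\simeq K$. Its second iterate is the product $C\otimes C\otimes\Sym^2C\to\Sym^4C$, which is symmetric in the two copies of $C$. Hence its fourth iterate $C^{\otimes4}\otimes K\to K$ is invariant under adjacent transpositions, and so under $\Sigma_4$. Since $K$ is a retract of $C\otimes C$, the identity $b(b'b'')=b'(bb'')$ holds as an identity of maps $K^{\otimes3}\to K$. Together with commutativity, it implies associativity.

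Let $c\colon C\to\Sigma I$ be the collapse map, and let $d_1\colon C\to\Sigma I\otimes C$ be $c$ followed by the inclusion of the unit. The Leibniz formula extends $d_1$ to maps $C^{\otimes n}\to\Sigma I\otimes C^{\otimes n}$ commuting with permutations. These induce maps $d_n\colon\Sym^nC\to\Sigma I\otimes\Sym^nC$ for $n\leq4$, which satisfy the Leibniz rule. Since $d_1$ vanishes on the unit, the $d_n$ commute with multiplication by $\iota$. Thus $d_2$ is a derivation of $K$.

It remains to identify $d_2$. Let
\[
F=(C\otimes\mathbf M)\cup_{\mathbf M\otimes\mathbf M}(\mathbf M\otimes C).
\]
The cofiber of $F\to C\otimes C$ is $\Sigma I\otimes\Sigma I$, on which the symmetry is $-1$. Hence $F_{h\Sigma_2}\simeq K$. Let $\partial$ be the quotient map
\[
K\longrightarrow\bigl(F/(\mathbf M\otimes\mathbf M)\bigr)_{h\Sigma_2}\simeq\Sigma I\otimes\mathbf M .
\]
Its fiber is $\Sym^2\mathbf M\simeq\mathbf M$, and comparison with $C\otimes\mathbf M$ shows that the connecting map is multiplication by $f$. By definition, $d_2$ is the transfer $K\to C\otimes C$, followed by $c\otimes1$, followed by multiplication by $\iota$. The transfer factors through $F$, and the restriction of $c\otimes1$ to $F$ factors through $F/(\mathbf M\otimes C)=\Sigma I\otimes\mathbf M$. By naturality of the transfer, the resulting map $K\to\Sigma I\otimes\mathbf M$ is $\partial$. Therefore $d_2=(1\otimes i)\partial$.
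\end{proof}

\begin{lemma}\label{lem:lift}
Let $\mathbf M$ be as in Lemma \ref{lem:ring}. Let $I$ be even, and let $\mathbf w\colon I\to\mathbf M$ be a map through which $p\iota$ factors. Let $K_j$ be the ring associated to $\mathbf w^j\colon I^{\otimes j}\to\mathbf M$. If $E$ is even and $z\colon E\to K_j$ is any map, then $z^p\colon E^{\otimes p}\to K_j$ lifts along a map $K_{j+1}\to K_j$ under $\mathbf M$.
\end{lemma}

\begin{proof}
Write $i_j\colon\mathbf M\to K_j$ for the quotient map. The octahedral axiom gives a map $r\colon K_j\to K_1$ with $ri_j=i_1$, and a cofiber sequence
\[
K_{j+1}\longrightarrow K_j\xrightarrow{\ (1\otimes i_1)\partial\ }\Sigma I^{\otimes j}\otimes K_1
\]
whose first map is a map under $\mathbf M$. The obstruction to lifting $z^p$ is thus $(1\otimes r)d(z^p)$. Permutations act trivially on $E^{\otimes p}$, so the $p$ terms in the Leibniz expansion of $d(z^p)$ are equal, and the obstruction is divisible by $p$. On the other hand, $p$ annihilates the unit of the ring $K_1$, because $i_1\mathbf w=0$. Hence $p$ annihilates the identity of $K_1$, and the obstruction is zero.
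\end{proof}

\subsection{Equivariant $v_2$-periodic families}

To make the obstruction groups sparse, we enlarge the circle by the group $\mu\subset\Z_p^\times$ of $(p-1)$-st roots of unity. Let $\T=B\Z_p$ be the $p$-complete circle and put $G=\T\rtimes\mu$. The group $G$ acts on $\T$ by affine maps. It also acts in a second way, with $\T$ translating through the $p$-th power map, and the $p$-th power map is equivariant from the first action to the second.

Taking unreduced suspensions gives invertible objects $S^\lambda$ and $S^{\lambda^p}$ of $\Fun(BG,\Sp^\wedge_p)$, together with maps $a$ and $\theta$. They restrict along $BS^1\to BG$ to the objects and maps with the same names. In particular, \eqref{eq:M} is a cofiber sequence of $G$-spectra.

Put $U=(p-1)\lambda$, so that $y\colon S^0\to S^U$. The group $\mu$ acts on the homology of both $S^\lambda$ and $S^{\lambda^p}$ by its tautological character. It therefore acts trivially on the homotopy groups of $S^U$, $S^{\lambda-\lambda^p}$, and $M$. We have $H^*(BG;\Z_p)=\Z_p[y]$. The fiber of $y^n\colon S^0\to S^{nU}$ is $S(nU)_+$, and by the Gysin sequence
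\begin{equation}\label{eq:gysin}
H^*\bigl(S(nU)_{hG};\Z_p\bigr)=\Z_p[y]/y^n .
\end{equation}

\begin{lemma}\label{lem:base}
The following claims hold.
\begin{enumerate}
\item There is a $G$-map $w\colon S^U\to M$ with $wy=p\iota$. Its $BP$-Hurewicz image is the element $w\in A$, and the underlying spectrum of $M/w$ is $V(1)=S/(p,v_1)$.
\item Every $G$-map $S^q\to M/w$ extends along $y^p\colon S^q\to S^{q+pU}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gysin}, the group $[S(U)_+,M]^G$ is $\pi_0(S/p)$, which is annihilated by $p$. Hence $w$ exists. Under the Thom isomorphisms, $a$ has Hurewicz image $x$ and $\theta a$ has Hurewicz image $[p](x)$. So $\theta$ has Hurewicz image $\langle p\rangle$, and $\pi_*(BP\wedge M)^{hS^1}=A$. Since $y$ is not a zero divisor in $A$, the equation $wy=p$ identifies the Hurewicz image of $w$. By \eqref{eq:relations}, the underlying map of $w$ is $-v_1\in\pi_q(S/p)$. This proves (1).

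The obstruction in (2) lies in $[S^q\wedge S(pU)_+,M/w]^G$. By \eqref{eq:gysin}, this group is built from subquotients of $\pi_{iq}V(1)$ for $1\leq i\leq p$. These vanish: through dimension $pq$, the homotopy of $V(1)$ is concentrated in dimensions $0$, $q-1$, $pq-2$, and $pq-1$ \cite{Tod71}.
\end{proof}

We next recall what we need about the category $\mathrm{Syn}$ of $H\F_p$-synthetic spectra; see \cite{Pst23} and \cite[Sec.~9]{BHS23}. There is a symmetric monoidal functor $\nu\colon\Sp\to\mathrm{Syn}$ preserving those cofiber sequences that are short exact in mod $p$ homology. Put $S^{t,f}=\Sigma^{-f}\nu S^{t+f}$. The symmetry of $S^{t,f}\otimes S^{t,f}$ is $(-1)^t$. Inverting the map $\tau\colon S^{0,0}\to S^{0,1}$ and completing at $p$ gives a symmetric monoidal left adjoint $\re\colon\mathrm{Syn}\to\Sp^\wedge_p$, with $\re S^{t,f}=S^t$. The realization of any map $S^{t,f}\to S^{0,0}$ has Adams filtration at least $f$.

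The maps $p\colon S^0\to S^0$ and $v_1\colon S^q\to S/p$ are zero in mod $p$ homology. They therefore have synthetic lifts
\[
\tilde p\colon S^{0,1}\to S^{0,0},\qquad \tilde v_1\colon S^{q,1}\to\nu(S/p),
\]
where $\tilde p\tau=p$ and the cofiber of $\tilde p$ is $\nu(S/p)$.

\begin{lemma}\label{lem:family}
Suppose that $j\geq1$ and $p^{j-1}$ divides $s\geq1$. Put $n=ps-j$. There are a class $\alpha'\in\pi_{sq-1}S$ and a $G$-map $\xi\colon S^{sq-1+nU}\to M$ with the following properties.
\begin{enumerate}
\item We have $y^j(y^n\xi-\iota\alpha')=0$.
\item The class $\alpha'$ has Adams filtration at least $s-j+1$.
\item The class $\alpha'$ is detected by a unit multiple of $\alpha_{s/j}$.
\item The projection of the underlying map of $\xi$ to the top cell of $S/p$ is detected by a unit multiple of $\beta_{s/j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ be the $\infty$-category of triples $(X,Y,g)$, where $X$ is a $p$-local synthetic spectrum, $Y\in\Fun(BG,\Sp^\wedge_p)$, and $g\colon\re X\to Y$ is a $G$-map for the trivial action on $\re X$. Colimits and tensor products are formed componentwise. A morphism consists of a map on each component and a homotopy making the evident square commute. Since the vanishing of an antisymmetric summand can be checked componentwise, the objects
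\[
D=(0,S^{\lambda-\lambda^p},0),\qquad I=(S^{0,1},S^U,y),\qquad E=(S^{q,1},S^{q+pU},y^p)
\]
are even. The cofiber of $(0,\theta)\colon D\to\one$ is $\mathbf M=(S^{0,0},M,\iota)$.

Consider the map $(\tau,y)\colon\one\to I$. Because $\re\tau$ is an equivalence, extending a map $\one\to\mathbf M$ over $I$ amounts to extending its two components separately. So $\tilde p$ and the map $w$ of Lemma \ref{lem:base}(1) define an extension $\mathbf w\colon I\to\mathbf M$ of $p\iota$. The associated ring $K_j$ has components $S^{0,0}/\tilde p^{\,j}$ and $M/w^j$, and its structure map $S/p^j\to M/w^j$ preserves the unit.

By Lemma \ref{lem:base}(2), the composite $S^q\xrightarrow{v_1}S/p\to M/w$ extends over $S^{q+pU}$. Such an extension and $\tilde v_1$ define a map $z_1\colon E\to K_1$. By Lemma \ref{lem:lift}, we may choose inductively
\[
z_j\colon E^{\otimes p^{j-1}}\longrightarrow K_j
\]
so that $z_{j+1}$ lifts $z_j^p$. Put $z=z_j^{s/p^{j-1}}$, and consider
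\[
\partial z\colon E^{\otimes s}\longrightarrow\Sigma I^{\otimes j}\otimes\mathbf M .
\]
Its equivariant component is a map $S^{sq+psU}\to S^{1+jU}\wedge M$, which we desuspend to obtain $\xi$. Its synthetic component is a map $S^{sq,s}\to\Sigma S^{0,j}=S^{1,j-1}$, whose realization defines $\alpha'$. This proves (2). The homotopy contained in the morphism $\partial z$ says that $y^{ps}\xi=y^j\iota\alpha'$, which is (1).

The realization of the synthetic component of $z$ is a map $S^{sq}\to S/p^j$. Any unital multiplication on $S/p^j$ induces the usual one on $BP_*/p^j$, so by induction on $j$ the Hurewicz image of this map is congruent to $v_1^s$ modulo $p$. The primitives of $BP_*/p^j$ in degree $sq$ are the multiples of $v_1^s$ \cite{MRW77}. Thus the Hurewicz image is $cv_1^s$ for a unit $c$, and (3) follows from the geometric boundary theorem \cite[Thm.~2.3.4]{Rav86}.

Let $b\in A/w$ and $h\in A/w^j$ be the Hurewicz images of the equivariant components of $z_1$ and $z$. The homotopies contained in these two morphisms give
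\[
y^pb=v_1\ \text{ in }A/w,\qquad y^{ps}h=cv_1^s\ \text{ in }A/w^j .
\]
Applying $\varphi$ to the first equation gives $\varphi(b)=-v_2$. For degree reasons, $b\equiv-v_2$ modulo $(x,p,v_1)$. Lift $b$ to $A$. Since $p$ is a multiple of $w$, elements that are congruent modulo $w^i$, $i\geq1$, have $p$-th powers that are congruent modulo $w^{i+1}$. Hence $y^{ps}b^s=v_1^s$ in $A/w^j$. As $y$ is not a zero divisor in this ring, $h=cb^s$.

Reducing modulo $x$, and using that $p^{j-1}$ divides $s$, we see that the underlying map $S^{(p+1)sq}\to S/(p,v_1^j)$ of $z$ has Hurewicz image $c(-v_2)^s$. Two applications of the geometric boundary theorem give (4).
\end{proof}

\subsection{Recognizing the image of $J$}

We use the following case of a theorem of Gonz\'alez \cite{Gon00}; see also \cite[Sec.~7 and App.~B]{BHS23}. A nonzero element of $\pi_{sq-1}S$ with trivial $e$-invariant has Adams filtration at most
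\begin{equation}\label{eq:gonzalez}
\frac{2p-1}{p^2-p-1}\,s+3 .
\end{equation}
The use of connective covers in the next proof follows Stolz \cite{Sto85}.

\begin{lemma}\label{lem:imJ}
Every element of $\pi_{sq-1}S$ of Adams filtration at least $s-\ord_p(s)$ is in the image of $J$.
\end{lemma}

\begin{proof}
The image of $J$ maps isomorphically onto the Adams--Novikov $1$-line. By sparseness, an element of $\pi_{sq-1}S$ with trivial $e$-invariant has Adams--Novikov filtration at least $2p-1$. The first class of such filtration in the $E_2$-term is $\alpha_1\beta_1^{p-1}$, in stem $p(p-1)q-1$ \cite{Rav86}. This proves the lemma for $s<p(p-1)$, so assume that $s\geq p(p-1)\geq20$.

Let $\ell$ be the connective Adams summand and put $Y_r=\Omega^\infty\Sigma^{rq-1}\ell$. The space $Y_1$ is a factor of the infinite unitary group. A generator of the image of $J$ in stem $sq-1$ is the composite of the complex $J$-homomorphism with
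\[
S^{sq-1}\longrightarrow Y_s\xrightarrow{\ v_1\ }Y_{s-1}\xrightarrow{\ v_1\ }\cdots\xrightarrow{\ v_1\ }Y_1 .
\]
In degrees less than $p(rq-1)$, the algebra $H^*(Y_r;\F_p)$ is generated by stable classes. Indeed, only the layers of the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ of degree less than $p$ contribute in this range, and these are symmetric powers. Since $v_1$ is zero in stable cohomology, $Y_{r+1}\to Y_r$ is zero in reduced cohomology through degree $sq$ whenever $r\geq\lfloor s/p\rfloor+1$. Passing to $sq$-skeleta of minimal cell structures, we conclude that the image of $J$ has Adams filtration at least
\[
s-\lfloor s/p\rfloor-1\geq\tfrac45s-1 .
\]

Now let $\alpha'$ have filtration at least $s-\ord_p(s)\geq\frac45s-1$. Subtracting an element of the image of $J$ gives an element with trivial $e$-invariant and filtration at least $\frac45s-1$. The bound \eqref{eq:gonzalez} is at most $\frac9{19}s+3$, which is less than $\frac45s-1$ for $s\geq20$. So the difference is zero.
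\end{proof}

\subsection{Nontriviality in stunted lens spectra}

The transfer $BP_*\to BP^{-*}(BC_p)$ is injective, with image generated by $\langle p\rangle$. Hence $\pi_*(BP\wedge W_{1-2r})^{hC_p}$ is the submodule $x^rA$ of $\pi_*BP^{tC_p}=A[x^{-1}]$. This gives the familiar identification
\[
BP_*Z_{2-2r}=A[x^{-1}]/x^rA
\]
(compare \cite{DJKMW86}), under which $u_{2-2r}$ sends $1$ to $1$.

\begin{notation}
Let $A_0\subset A$ consist of the elements of degree divisible by $q$. For $N\geq1$, let
\[
Q_N=A_0[y^{-1}]/y^NA_0
\]
be the summand of the comodule $BP_*Z_{-(N-1)q}$ in degrees divisible by $q$. The classes $1$ and $y^{N-1}$ are primitive, the latter being the class of the bottom cell. We write $\delta$ for the cobar differential, and $\Ext$ for Ext over $BP_*BP$.
\end{notation}

\begin{lemma}\label{lem:Q}
Let $k=\ord_p(s)$ and $N\geq k+2$. The following hold in $Q_N$.
\begin{enumerate}
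\item The elements annihilated by $p$ form the subcomodule $BP_*/p\cdot y^{N-1}$.
\item We have $\delta(p^{N-k-2}v_1^s)\doteq v_1^{s+N-2}t_1\otimes y^{N-1}$.
\item Every primitive of degree $sq$ is a multiple of $p^{N-k-1}v_1^s$.
\item If $v_1^s$ is divisible by $p$, then $N\leq ps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $y$ filter $Q_N$ by copies of $BP_*/p$, on which $w$ acts as $-v_1$. So $w$ acts injectively, and $p=yw$ has the same kernel as $y$. This proves (1).

By \eqref{eq:relations}, we have $p^{N-1}\cdot1=\pm v_1^{N-1}y^{N-1}$ and $p^N\cdot1=0$. Statement (2) follows from the congruence
\[
\eta_R(v_1^s)-v_1^s\doteq p^{k+1}v_1^{s-1}t_1\pmod{p^{k+2}} .
\]

The primitives of $BP_*/p$ are $\F_p[v_1]$. By (1), the primitives of $Q_N$ in degree $sq$ therefore form a $p$-torsion group with a unique subgroup of order $p$. By (2), this group contains the nonzero element $p^{N-k-1}v_1^s$. If that element did not generate the group, it would be $p$ times a primitive. By (1), this primitive would have the form $p^{N-k-2}v_1^s+gy^{N-1}$ with $g\in BP_*/p$. Then (2) would make $v_1^{s+N-2}t_1$ a coboundary in the cobar complex of $BP_*/p$. This is impossible, since the class of $t_1$ is not $v_1$-power torsion in $\Ext^1(BP_*/p)$ \cite{MRW77}. This proves (3).

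For (4), suppose that $v_1^s\in pA_0[y^{-1}]+y^NA_0$. Applying the homomorphism \eqref{eq:phi} shows that $v_2^sy^{ps}$ is divisible by $y^N$ in $\F_p[v_2][[x]]$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $1\leq j\leq\ord_p(s)+1$ and $n=ps-j$. If $\alpha\in\pi_{sq-1}S$ is detected by a unit multiple of $\alpha_{s/j}$, then $u_{1-nq}\alpha\neq0$.
\end{lemma}

\begin{proof}
Put $k=\ord_p(s)$. Since $ps\geq p^{k+1}\geq2k+2$, we have $n+1\geq k+2$.

We first show that $\alpha_{s/j}$ has nonzero image in $\Ext^1(Q_{n+1})$. It is represented by the cocycle $e=\delta(v_1^s)/p^j$. Suppose that $e=\delta f$ for some $f\in Q_{n+1}$, and lift $f$ to $\tilde f\in Q_{n+1+j}=Q_{ps+1}$. The kernel of $Q_{ps+1}\to Q_{n+1}$ is annihilated by $y^j$, and hence by $p^j$. Thus $p^j(\delta\tilde f-e)=0$, which says that $p^j\tilde f-v_1^s$ is primitive. By Lemma \ref{lem:Q}(3), this primitive is divisible by $p$. So $v_1^s$ is divisible by $p$ in $Q_{ps+1}$, contradicting Lemma \ref{lem:Q}(4).

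Now suppose that $u_{1-nq}\alpha=0$. By the long exact sequence of
\[
S^{-nq}\longrightarrow Z_{-nq}\longrightarrow Z_{1-nq},
\]
the class $u_{-nq}\alpha$ comes from an element of $\pi_{(s+n)q-1}S$ on the bottom cell. The mod $p$ reduction of any class in $\Ext^{1,(s+n)q}(BP_*)$ is a multiple of $v_1^{s+n-1}t_1$ \cite{MRW77}. So the image of $\alpha_{s/j}$ in $\Ext^1(Q_{n+1})$ is a multiple of $v_1^{s+n-1}t_1\otimes y^n$. This is a coboundary by Lemma \ref{lem:Q}(2), contradicting the previous paragraph.
\end{proof}

\section{Summary and proofs}

Table \ref{table} collects the objects and maps of Lemma \ref{lem:family}. The second column gives the realization of the synthetic component, and the third gives the underlying object or map of the equivariant component. Maps are named up to units. The last row contains the two classes related by the Mahowald invariant.

\begin{table}[h]
\caption{The two nonequivariant sides of the construction}\label{table}
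\begin{tabular}{lll}
\toprule
In $\cC$ & Realization & Underlying\\
\midrule
$\mathbf M$ & $S$ & $S/p$\\
$\mathbf w$ & $p$ & $v_1$\\
$K_j$ & $S/p^j$ & $S/(p,v_1^j)$\\
$z_1$ & $v_1$ & $v_2$\\
$z$ & $v_1^s$ & $v_2^s$\\
$\partial z$ & $\alpha_{s/j}$ & $\beta_{s/j}$ on the top cell of $S/p$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{MT}]
Since $\alpha$ has order $p^j$, we have $j\leq\ord_p(s)+1$. Put $n=ps-j$, and let $\alpha'$ and $\xi$ be as in Lemma \ref{lem:family}. We have established the following.
\begin{enumerate}
\item By Lemma \ref{lem:family}(2) and Lemma \ref{lem:imJ}, the class $\alpha'$ is in the image of $J$. By Lemma \ref{lem:family}(3) it has order $p^j$, so $\alpha\doteq\alpha'$.
\item By Lemma \ref{lem:family}(1), the pair $(\alpha',\xi)$ satisfies the hypothesis of Theorem \ref{thm:criterion} with $N=(p-1)n$.
\item By Lemma \ref{lem:nonzero}, we have $u_{1-nq}\alpha'\neq0$.
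\end{enumerate}
Theorem \ref{thm:criterion}(2) and Lemma \ref{lem:family}(4) show that $R(\alpha')$ lies in stem $(s+n)q-2$ and contains an element detected by a unit multiple of $\beta_{s/j}$. Multiplying a class by a unit multiplies its Mahowald invariant by the same unit, so the same holds for $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the isotropy separation sequence for $S^{-r\lambda}$, the class $\alpha$ is in the image of the geometric fixed point homomorphism if and only if $u_{1-2r}\alpha=0$. By Theorem \ref{MT}, this happens exactly when $1-2r>1-(ps-j)q$, that is, when $r<(p-1)(ps-j)$.
\end{proof}

\end{document}
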